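# Universal Relations as Operator Inequalities in Long-range Quantum Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contact relations reduce the short-distance correlations of a strongly interacting gas to a single quantity. For magnons in spin chains with $1/r^\alpha$ exchange, such relations were recently obtained from effective field theory, without a bound on the remainder. We prove stronger relations directly on the lattice. The operator product expansion becomes an operator inequality, valid for every state and uniformly in the magnon number. Its remainder is bounded by the energy plus a three-magnon term that can be read from spin snapshots, and the resulting error exponent is optimal. The theorem holds down to one lattice spacing, covers all $1<\alpha<2$, and allows power-law Ising couplings. We also derive a contact term in the $f$-sum rule and correct the predicted edge of the dynamical structure factor.

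---

***Introduction.—*** Tan's relations express many observables of a resonant gas through the contact [1]. They have been derived from the operator product expansion (OPE) [2] and from the short-distance factorization of the wave function, including in lattice models [3,4]. For identical bosons they acquire Efimov corrections [4,5].

Long-range spin chains extend this physics to magnons with dispersion $u|k|^z$, where $z=\alpha-1$ [6]. For $3/2<\alpha<2$, Sun, Feng, and Zhang found that one contact density governs the $ZZ$- and $XX$-correlators and the dynamical structure factor [7]. They matched two-body diagrams in a continuum theory and tested the equal-time relations numerically with up to four magnons. Later work showed that two- and three-magnon universality survives power-law Ising tails [8] and studied resonant two-magnon dynamics [9]. The one-body fractional point interaction is also known rigorously as a limit of resonant potentials [10]. These works do not bound the error of the contact relations or specify which many-magnon states obey them.

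In this Letter, we do both. We define the contact as a two-site spin observable and replace the asymptotic power laws by exact lattice functions. We then bound the remainder in an arbitrary state. The tools are the localization formula for nonlocal kinetic energies [11] and the ground-state representation [12], combined with a decomposition of the gas into isolated pairs. Complete proofs are in the supplementary material (SM).

***Model & Resonant Pair.—*** We study the infinite chain
$$
H=-\sum_{x,\,r>0}\Big[\frac{X_xX_{x+r}+Y_xY_{x+r}}{r^\alpha}+f(r)Z_xZ_{x+r}\Big],\tag{1}
$$
with $1<\alpha<2$ and $|f(r)|=O(r^{-\beta})$ for some $\beta>1$. The exchange constant and the lattice spacing are set to one. This class contains the model of Ref. [7] and, up to an overall sign, the anisotropic Heisenberg chain realized with trapped ions [13].

Let $b_x^\dagger$ create a down spin, and let $n_x=b_x^\dagger b_x=(1-Z_x)/2$. We drop the vacuum energy and a multiple of the magnon number $N$. Equation (1) then describes hard-core bosons with interaction $V(r)=-4f(|r|)$, hopping $t(r)=2|r|^{-\alpha}$, and dispersion
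$$
\epsilon_k=\sum_{r\ne0}t(r)(1-\cos kr)\simeq u|k|^z .
$$

We call $f$ *resonant* if the zero-energy two-magnon equation
$$
\sum_{y\neq x}t(x-y)[\phi(x)-\phi(y)]+\tfrac12V(x)\phi(x)=0\qquad(x\neq0)\tag{2}
$$
has an even solution with $\phi(0)=0$, $\phi>0$ elsewhere, and
$$
\phi(r)\simeq\kappa|r|^{z-1},\qquad \kappa=\frac{\Gamma(1-z)\sin(\pi z/2)}{2\pi u}.\tag{3}
$$
The value of $\kappa$ only fixes the normalization. Every nonzero $f\ge0$ has a resonant multiple (SM I). We write $H_*$ for the resonant Hamiltonian.

The dimer operator, the contact density, and the total contact are
$$
d_x=\frac{b_xb_{x+1}}{\phi(1)},\qquad c(x)=\langle d_x^\dagger d_x\rangle=\frac{\langle n_xn_{x+1}\rangle}{\phi(1)^2},\qquad C=\sum_xc(x).\tag{4}
$$
Changing $f(1)$ by $\Delta f$ gives $H=H_*-\hat C/P$, where $\hat C=\sum_xd_x^\dagger d_x$ and $1/P=4\phi(1)^2\Delta f$. The adiabatic relation $\partial E/\partial P^{-1}=-C$ is therefore exact.

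To quantify diluteness, let $r_{ij}$ be the distance between magnons $i$ and $j$. For an integer $\ell\ge1$, define
$$
W_\ell=\sum_i\Big[\ell^{-z}+{\sum_{j:\,r_{ij}\le \ell}}'\,r_{ij}^{-z}\Big].\tag{5}
$$
The prime omits $j=i$ and one nearest neighbor of $i$. A close pair is thus not penalized, but a close triple is. The operator $W_\ell$ is diagonal in the $Z$ basis. For an uncorrelated gas of density $\bar n$ and $\ell\sim1/\bar n$, its expectation value is of order $N\bar n^z$.

Below, $A\lesssim B$ means $A\le KB$ with $K$ depending only on $\alpha$ and the resonant $f$. In particular, $K$ does not depend on $N$, $\ell$, the distance, or the state. We write $A\asymp B$ when both directions hold, and $|O|^2=O^\dagger O$ for operators.

***Equal-time Correlators.—*** The $ZZ$-correlator is determined by $\langle n_xn_{x+r}\rangle$ and the density. For the transverse correlator we use
$$
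D(x,r)=\langle|b_{x+r}-b_x|^2\rangle=\langle n_x+n_{x+r}\rangle-\tfrac12\langle X_xX_{x+r}+Y_xY_{x+r}\rangle .
$$
We also set $\Delta_r(m)=\phi(m+r)-\phi(m)$ and $g(r)=\sum_m\Delta_r(m)^2$.

**Theorem.** *Let $1<\alpha<2$. There is a constant $g_0$, depending only on $\alpha$ and the resonant $f$, with the following property. For every $\ell$ and every state with finite mean magnon number, the quantity*
$$
\mathcal E=\langle H_*+g_0W_\ell\rangle\tag{6}
$$
*satisfies $\mathcal E\ge\langle W_\ell\rangle$, and*
$$
\sum_{r=1}^{\ell}r^{-z}\sum_x\big\langle|b_xb_{x+r}-\phi(r)d_x|^2\big\rangle\lesssim\mathcal E,\tag{7}
$$
$$
\sum_x\Big(\sqrt{D(x,r)}-\Big[\sum_y\Delta_r(x-y)^2c(y)\Big]^{1/2}\Big)^2\lesssim r^z\mathcal E\qquad(r\ge1),\tag{8}
$$
$$
\sum_{m\ge1}m^{z-2}\sum_x\big(\sqrt{c(x+m)}-\sqrt{c(x)}\big)^2\lesssim\mathcal E.\tag{9}
$$

Equation (7) is the OPE $b_xb_{x+r}\approx\phi(r)d_x$ in the form of an operator inequality. Equation (8) shows that the same $c$ controls the transverse spins. Equation (9) shows that $c$ varies slowly, so this need not be assumed.

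The state may be mixed, inhomogeneous, or far from equilibrium. It may also be prepared with a trap, a boundary, or a detuning, since these enter only through the value of $\mathcal E$.

For $C>0$, the small parameter is
$$
\delta(r)=\big(r^{1-z}\,\mathcal E/C\big)^{1/2}.\tag{10}
$$
Let $\bar x=x+\lfloor r/2\rfloor$. For all $1<\alpha<2$ and $2R-1\le\ell$, the theorem gives
$$
\sum_{r=R}^{2R-1}\sum_x\big|\langle n_xn_{x+r}\rangle-\phi(r)^2c(\bar x)\big|\lesssim R^{2z-1}C\,[\delta(R)+\delta(R)^2].\tag{11}
$$
For $3/2<\alpha<2$ and every $r\ge1$, it also gives
$$
\sum_x\big|D(x,r)-g(r)c(\bar x)\big|\lesssim r^{2z-1}C\,[\delta(r)+\delta(r)^2].\tag{12}
$$
The prefactors on the right are the sizes of the summed contact terms, so $\delta$ is a relative error. For a gas with the scale-invariant values $\mathcal E\sim N\bar n^z$ and $C\sim N\bar n^{2z-1}$, it is of order $(\bar nr)^{(1-z)/2}$.

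At large $r$ we have $\phi(r)^2\simeq\kappa^2r^{2z-2}$ and, for $z>1/2$,
$$
g(r)\simeq\gamma r^{2z-1},\qquad \gamma=-\frac{\Gamma(1-2z)\sin\pi z}{2\pi u^2}>0 .\tag{13}
$$
Both equal-time relations of Ref. [7], with their coefficients, are thus the large-$r$ limits of Eqs. (11) and (12). Our relations do not require $r\gg1$, and Eq. (4) leaves no parameter to fit.

***Examples.—*** We now show that the error bound is sharp, that $W_\ell$ is needed, and that $\delta$ is provably small in a class of many-magnon ground states. Here $3/2<\alpha<2$, and the calculations are in SM IV.

*(i) Sharpness.* For $R\ll L$ there are two-magnon states of size $L$ with $\delta(R)\asymp(R/L)^{(1-z)/2}$ for which the two sides of Eq. (11) are comparable. Its error exponent therefore cannot be improved for general states. The power $r^z$ in Eq. (8) is also attained, and the average over $r$ in Eq. (11) cannot be dropped.

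*(ii) Low mean energy and low mean density are not enough.* For $f(r)=J_z\delta_{r1}$, a block of $M$ adjacent down spins has energy $4\zeta(\alpha)M-4J_z(M-1)$. At $\alpha=1.9$ the resonance lies at $J_z^*\approx1.84$ [7], which exceeds $\zeta(1.9)\approx1.75$. Long blocks therefore have negative energy.

Combining such blocks with isolated down spins gives states whose mean density and energy per magnon are arbitrarily close to zero. In these states $C\asymp N$, but $\sum_xD(x,r)=2N$ for every $r$, so the $r^{2z-1}$ law fails. The term $W_\ell$ detects this failure.

*(iii) Ground states at any even magnon number.* Add a three-spin repulsion of Minlos–Faddeev type [14]:
$$
H'=H_*-\frac{\hat C}{P}+g_0U_\ell,\qquad U_\ell=\sum_x\sum_{\substack{0<|m|\le|m'|\le\ell\\ m\neq m'}}\frac{n_xn_{x+m}n_{x+m'}}{|m'|^z}.
$$
Let $P\ge1$, let $a=P^{1/(1-z)}$ be the scattering length scale, and take $\ell$ to be a sufficiently large fixed multiple of $a$. Since $W_\ell\le N\ell^{-z}+U_\ell$, every state with $\langle H'\rangle\le-g_0N\ell^{-z}$ has $\mathcal E\le C/P$. Hence
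$$
\delta(r)\le(r/a)^{(1-z)/2}.\tag{14}
$$
This applies to the ground state of any even number of magnons confined to an interval of length at least $3N\ell/2$. The contact relations then hold for $r\ll a$ with no assumption on the state, uniformly in $N$, up to densities of order $1/a$.

***Dynamical Structure Factor.—*** Let $\rho_k=\sum_xe^{-ikx}n_x$. In a stationary state, the first frequency moment of the structure factor, averaged over $\pm k$, is $m_1(k)=\frac12\langle[\rho_k^\dagger,[H,\rho_k]]\rangle$. For a quadratic dispersion it equals $N\epsilon_k$. Here it also measures the contact. For $3/2<\alpha<2$ and $1/\ell\le k\le\pi$, we prove
$$
m_1(k)=N\epsilon_k-C\sigma(k)+O\big(Ck^{1-z}[\delta+\delta^2\ln(2k\ell)]\big),\tag{15}
$$
where $\delta=\delta(1/k)$ and
$$
\sigma(k)=\sum_{r>0}t(r)(1-\cos kr)g(r)\simeq2\gamma\,|\Gamma(z-1)|\sin\frac{\pi z}{2}\;k^{1-z}\quad(k\to0).
$$

Reference [7] gives the line shape as $Cu^{-3}k^{1-3z}\Phi(y)$, with $y=\omega/uk^z$. It states that $\Phi$ vanishes for $y<2^{1-z}$, which would exclude a divergence at $y=1$. This threshold is incorrect. For $z<1$, equal sharing of the momentum is a local *maximum* of the pair energy. The minimum is $y=1$, reached when one magnon is at rest. Evaluating the integrals of Ref. [7] near that point gives
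$$
\Phi(y)\simeq\frac{(y-1)^{1/z-3}}{4\pi z}\qquad(y\to1^+).\tag{16}
$$
The contact response therefore diverges at the single-magnon line. Equation (16) is a result within the effective theory, whereas Eq. (15) is proved on the lattice.

***Discussions.—*** The equal-time contact relations of long-range chains hold in every state for which $\delta$ is small. The quantities that determine $\delta$ are accessible from measurements in the $X$, $Y$, and $Z$ bases, so an experiment can monitor the remainder along with the relations.

Several questions remain open. We have not computed numerical values of the constants. For the unmodified chain with $N\ge3$, the value of $\langle W_\ell\rangle$ is an input, and example (ii) shows that the mean energy and density cannot replace it. The scale $r^z$ in Eq. (8) matches the $k^{-1-z}$ three-body tail anticipated in Ref. [6], but we have not derived its coefficient. A lattice proof of the full line shape is also still missing.

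---

# Supplementary material

## I. The zero-energy solution

For a function $w$ on $\mathbb Z$, define
$$
T(w)=\frac12\sum_{x\neq y}t(x-y)|w(x)-w(y)|^2=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\epsilon_k|\hat w(k)|^2 .
$$
Let $\mathcal D$ be the completion of the finitely supported functions in this norm. Since $\epsilon_k\asymp|k|^z$ with $z<1$, the function $1/\epsilon_k$ is integrable. Point values are therefore continuous on $\mathcal D$, and every element tends to zero at infinity.

We use two inequalities on $\mathcal D$:
$$
\sum_x\frac{|w(x)|^2}{(1+|x|)^{z}}\lesssim T(w),\qquad \sum_x|w(x+r)-w(x)|^2\lesssim r^zT(w).\tag{S1}
$$
The first is the discrete fractional Hardy inequality [15]. It holds for the symbol $|2\sin(k/2)|^z$ with $0<z<1$, and this symbol is comparable to $\epsilon_k$. The second follows from $|1-e^{ikr}|^2\lesssim|kr|^z$.

The tail of $\sum_xV|w|^2$ beyond $|x|=M$ is $O(M^{z-\beta})T(w)$ by Hardy's inequality. This sum is therefore weakly continuous on $\mathcal D$.

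**Asymptotics.** Let $G(r)=\int\frac{dk}{2\pi}e^{ikr}/\epsilon_k$. The dispersion is smooth away from $k=0$, and $\epsilon_k-u|k|^z$ is analytic and $O(k^2)$ near zero. Integration by parts on dyadic shells in $k$ gives
$$
G(r)\simeq2\kappa|r|^{z-1},\qquad |G(r+1)-G(r)|\lesssim(1+|r|)^{z-2}.\tag{S2}
$$

Suppose that $\phi$ solves Eq. (2) and tends to zero. Set $s(x)=\sum_yt(x-y)[\phi(x)-\phi(y)]$. For $x\ne0$ this equals $-V\phi/2=O(|x|^{-\beta})$. The difference $\phi-G*s$ is harmonic and tends to zero, so it vanishes by the maximum principle. Thus $\hat\phi=\hat s/\epsilon$ and $\phi\in\mathcal D$.

In the convolution $(G*s)(r)$, the terms with $|y|>|r|/2$ contribute $O(|r|^{z-\beta})=o(|r|^{z-1})$. Dominated convergence for the other terms gives $\phi(r)/G(r)\to\sum_xs(x)$. Equation (3) therefore means $\hat s(0)=1/2$. It also improves the decay of $s$ to $O(|x|^{z-1-\beta})$.

Now $g(r)=\int\frac{dk}{2\pi}|1-e^{ikr}|^2|\hat s|^2/\epsilon_k^2$. Rescaling $k\to k/r$ gives Eq. (13), using
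$$
\int_0^\infty(1-\cos p)\,p^{-\nu}dp=-\Gamma(1-\nu)\sin\frac{\pi\nu}2\qquad(1<\nu<3).\tag{S3}
$$

**Existence.** Let $f\ge0$ be nonzero. Minimize $T(w)$ over even $w\in\mathcal D$ with $w(0)=0$ and $\sum_{x\ne0}f(|x|)|w(x)|^2=1$. Weak continuity gives a minimizer $\phi$, which can be taken nonnegative because $T(|w|)\le T(w)$. It solves Eq. (2) for a positive multiple of $f$. That equation forces $\phi(x)>0$ for $x\neq0$.

The condition $\phi(0)=0$ reads $\sum_xG(x)s(x)=0$. Consequently
$$
\sum_xs(x)=\sum_{x\ne0}s(x)\Big[1-\frac{G(x)}{G(0)}\Big]>0,
$$
and $\phi$ can be normalized as in Eq. (3).

**Coercivity.** For $v\in\mathcal D$ with $v(0)=0$, let $q(v)=T(v)+\frac12\sum_xV(x)|v(x)|^2$.

**Lemma 1.** *We have $q(v)\ge0$, and $w=v-\phi\,v(1)/\phi(1)$ satisfies $T(w)\lesssim q(v)$.*

*Proof.* For finitely supported $v$, Eq. (2) gives
$$
q(v)=\frac12\sum_{\substack{x,y\ne0\\x\neq y}}t(x-y)\phi(x)\phi(y)\Big|\frac{v(x)}{\phi(x)}-\frac{v(y)}{\phi(y)}\Big|^2.\tag{S4}
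$$
By density and Fatou's lemma, the same relation holds with "$\ge$" for every $v$. Hence $q\ge0$, and $q$ vanishes only on multiples of $\phi$. Equation (2) also makes $\phi$ $q$-orthogonal to every $v$, so $q(w)=q(v)$.

If the claimed bound failed, there would be $w_n$ with $w_n(0)=w_n(1)=0$, $T(w_n)=1$, and $q(w_n)\to0$. A weak limit point $w_\infty$ has $\frac12\sum V|w_\infty|^2=-1$ and $T(w_\infty)\le1$. It is therefore nonzero and has $q(w_\infty)=0$, so it is a nonzero multiple of $\phi$. This contradicts $w_\infty(1)=0$. ∎

## II. Localization into isolated pairs

All observables in the theorem conserve $N$, and $(\sqrt A-\sqrt B)^2$ is jointly convex in $(A,B)$. It therefore suffices to treat a pure state with fixed $N$. Its wave function $\psi(x_1,\dots,x_N)$ is symmetric, normalized on $\mathbb Z^N$, and zero when two coordinates coincide. Then
$$
\langle H_*\rangle=\sum_iT_i(\psi)+\frac12\sum_{i\ne j}\langle V(r_{ij})\rangle,
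$$
where $T_i$ is $T$ applied in $x_i$ and summed over the other coordinates.

For a configuration without coincidences, define two lengths:

- $\lambda_i$ is the distance from magnon $i$ to its second-nearest neighbor.
- $\Lambda_{ij}=\min_{p\ne i,j}\min(r_{ip},r_{jp})$ is the distance from the pair $(i,j)$ to the other magnons.

Both are infinite if $N\le2$. Fix a Lipschitz function $\vartheta:[0,\infty)\to[0,\pi/2]$ that equals $0$ on $[0,1/4]$ and $\pi/2$ on $[1/2,\infty)$. Set
$$
\chi_{ij}=\cos\vartheta(r_{ij}/\Lambda_{ij}),\qquad \chi_{i0}=\Big(1-\sum_{j\ne i}\chi_{ij}^2\Big)^{1/2}.
$$
If $\chi_{ij}\neq0$, then $j$ is the unique nearest neighbor of $i$. Thus $\boldsymbol\chi_i=(\chi_{i0},(\chi_{ij})_{j\neq i})$ is a unit vector. Products $\chi\psi$ are set to zero at coincidences.

**Lemma 2.** *If $\mathbf x'$ is obtained from $\mathbf x$ by moving magnon $i$ by $h$, and neither has a coincidence, then*
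$$
|\boldsymbol\chi_i(\mathbf x)-\boldsymbol\chi_i(\mathbf x')|\lesssim\min\big(1,|h|/\lambda_i(\mathbf x)\big).\tag{S5}
$$
*Moreover, in every configuration,*
$$
\sum_i\lambda_i^{-z}+\sum_{\substack{i\ne j:\ r_{ij}\le\ell\\ \chi_{ij}\ne1}}r_{ij}^{-z}+\sum_{i\ne j:\ r_{ij}>\ell}r_{ij}^{-\beta}\lesssim W_\ell.\tag{S6}
$$

*Proof.* For Eq. (S5), write $\lambda=\lambda_i(\mathbf x)$. We may assume $N\ge3$ and $|h|\le\lambda/10$. Let $j$ be a nearest neighbor of $i$ in $\mathbf x$. For $p\ne i,j$, we have $r'_{ip}\ge0.9\lambda$ and $r'_{ij}\le1.1\lambda$. Hence $\chi_{ip}=0$ in both configurations, and only the angle $\vartheta(r_{ij}/\Lambda_{ij})$ can change.

The angle changes only if $r_{ij}<\Lambda_{ij}/2$ in one of the two configurations. In that configuration $\lambda_i\le\frac32\Lambda_{ij}$. The lengths $r_{ij}$, $\Lambda_{ij}$, and $\lambda_i$ each change by at most $|h|$ under the move. Therefore $\Lambda_{ij}\ge\lambda/2$ in both configurations, and $r_{ij}/\Lambda_{ij}$ changes by at most $3|h|/\lambda$.

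For Eq. (S6), the $i$th bracket in Eq. (5) is at least $\lambda_i^{-z}$. This bounds the first sum.

The terms of the second sum already appear in $W_\ell$, except when $j$ is the omitted nearest neighbor. In that case $\chi_{ij}\neq1$ implies $\Lambda_{ij}<4r_{ij}$. Then $\lambda_i<5r_{ij}$, so the term is at most $5^z\lambda_i^{-z}$.

For the third sum, divide the chain into blocks of $\ell$ sites with occupations $N_\nu$. A magnon in block $\nu$ contributes at least $\ell^{-z}N_\nu/2$ to $W_\ell$, so $\sum_\nu N_\nu^2\le2\ell^zW_\ell$. Since $\beta>1$, the third sum is
$$
\lesssim\ell^{-\beta}\sum_{\nu,\nu'}\frac{N_\nu N_{\nu'}}{(1+|\nu-\nu'|)^{\beta}}\lesssim\ell^{z-\beta}W_\ell\le W_\ell.\qquad∎
$$

Let $q_{ij}=T_i+\frac12V(x_i-x_j)$. This is the form $q$ in the variable $x_i-x_j$, summed over all coordinates other than $x_i$. It is nonnegative by Lemma 1.

**Lemma 3.** *There is a constant $K_0$, independent of $N$ and $\ell$, such that*
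$$
Q:=\sum_{i\ne j}q_{ij}(\chi_{ij}\psi)+\sum_iT_i(\chi_{i0}\psi)\le\langle H_*\rangle+K_0\langle W_\ell\rangle.\tag{S7}
$$

*Proof.* For real unit vectors $\boldsymbol\chi,\boldsymbol\chi'$ and complex numbers $\psi,\psi'$,
$$
|\boldsymbol\chi\psi-\boldsymbol\chi'\psi'|^2=|\psi-\psi'|^2+\mathrm{Re}(\bar\psi\psi')\,|\boldsymbol\chi-\boldsymbol\chi'|^2 .
$$
Insert this identity into $T_i$ and use $|\psi\psi'|\le(|\psi|^2+|\psi'|^2)/2$. Equation (S5) and the bound $\sum_ht(h)\min(1,h^2/\lambda^2)\lesssim\lambda^{-z}$ then give
$$
T_i(\chi_{i0}\psi)+\sum_{j\neq i}T_i(\chi_{ij}\psi)\le T_i(\psi)+K\langle\lambda_i^{-z}\rangle .
$$
The potential energy in $Q$ differs from that in $H_*$ by $\frac12\sum_{i\ne j}\langle V(r_{ij})(1-\chi_{ij}^2)\rangle$. Equation (S6) bounds both errors. ∎

We choose $g_0=K_0+1$. Then $\mathcal E\ge Q+\langle W_\ell\rangle$ with $Q\ge0$, which proves the first claim of the theorem.

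## III. Equal-time correlators

Let $\Omega=(x_3,\dots,x_N)$. For functions of $\Omega$, write $\|F\|^2=N(N-1)\sum_\Omega|F(\Omega)|^2$. Then $\langle n_xn_y\rangle=\|\psi(x,y,\cdot)\|^2$.

Put $F=\chi_{12}\psi$, and apply Lemma 1 in the first coordinate at each fixed $(y,\Omega)$:
$$
F(x,y,\Omega)=\phi(x-y)A(y,\Omega)+w(x,y,\Omega),\qquad A(y,\Omega)=\frac{F(y+1,y,\Omega)}{\phi(1)}.\tag{S8}
$$
Lemma 3 and Eq. (S1) give
$$
\sum_{x\ne y}\frac{\|w(x,y)\|^2}{|x-y|^{z}}\lesssim\mathcal E,\qquad \sum_{x,y}\|w(x+r,y)-w(x,y)\|^2\lesssim r^z\mathcal E.\tag{S9}
$$
For the remaining part $B=(1-\chi_{12})\psi$, Eq. (S6) gives
$$
\sum_{r=1}^{\ell}r^{-z}\sum_y\|B(y+r,y)\|^2\lesssim\mathcal E.\tag{S10}
$$
In particular, $\tilde c(y)=\|A(y)\|^2$ satisfies
$$
\sum_y\big(\sqrt{c(y)}-\sqrt{\tilde c(y)}\big)^2\lesssim\mathcal E.\tag{S11}
$$

**Proof of Eq. (7).** In the norm above, the vector $(b_yb_{y+r}-\phi(r)d_y)\psi$ is represented by
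$$
w(y+r,y)+B(y+r,y)-\frac{\phi(r)}{\phi(1)}B(y+1,y).
$$
The first two terms are bounded by Eqs. (S9) and (S10). The third is bounded by Eq. (S10) at $r=1$, because $\sum_rr^{-z}\phi(r)^2<\infty$. ∎

**Proof of Eq. (9).** The function $F$ is symmetric in $x$ and $y$, so Eq. (S8) implies
$$
\phi(x-y)[A(x)-A(y)]=w(x,y)-w(y,x).
$$
Since $\phi(m)^2\asymp|m|^{2z-2}$, Eq. (S9) gives $\sum_{x\ne y}|x-y|^{z-2}\|A(x)-A(y)\|^2\lesssim\mathcal E$. The reverse triangle inequality yields Eq. (9) for $\tilde c$. Equation (S11) transfers it to $c$, because $\sum_mm^{z-2}<\infty$. ∎

**Proof of Eq. (8).** We have $D(x,r)=N\sum_{x_2,\dots,x_N}|\psi(x+r,\dots)-\psi(x,\dots)|^2$. Define $\tilde D$ in the same way from the vector-valued function $\boldsymbol\chi_1\psi$. Then
$$
\Big||\boldsymbol\chi\psi-\boldsymbol\chi'\psi'|-|\psi-\psi'|\Big|\le|\psi|\,|\boldsymbol\chi-\boldsymbol\chi'| ,
$$
and the left side vanishes if either configuration has a coincidence. Equations (S5) and (S6) give
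$$
\sum_x\Big(\sqrt D-\sqrt{\tilde D}\Big)^2\lesssim\sum_i\big\langle\min(1,r^2/\lambda_i^2)\big\rangle\lesssim r^z\mathcal E.
$$

The component $\chi_{10}\psi$ contributes $O(r^z\mathcal E)$ to $\sum_x\tilde D$, by Eqs. (S1) and (S7). The other $N-1$ components are equivalent under permutations, and
$$
F(x+r,y)-F(x,y)=\Delta_r(x-y)A(y)+[w(x+r,y)-w(x,y)].
$$
The bracket is controlled by Eq. (S9). The triangle inequality now gives Eq. (8) with $\tilde c$ in place of $c$. By Eq. (S11), replacing $\tilde c$ with $c$ costs $O(g(r)\mathcal E)$. Finally, $g(r)\lesssim r^zT(\phi)$ by Eq. (S1). ∎

**Proof of Eqs. (11) and (12).** For $|k|\le\pi$,
$$
\sum_{m\ge1}m^{z-2}|1-e^{ikm}|^2\gtrsim|k|^{1-z},\qquad |1-e^{ikm}|^2\lesssim|km|^{1-z}.
$$
Applying Parseval's identity to $\sqrt c$ therefore turns Eq. (9) into
$$
\sum_x\big(\sqrt{c(x+m)}-\sqrt{c(x)}\big)^2\lesssim|m|^{1-z}\mathcal E.\tag{S12}
$$
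Together with Eq. (7), this gives
$$
\sum_{r=R}^{2R-1}\sum_x\Big(\sqrt{\langle n_xn_{x+r}\rangle}-\phi(r)\sqrt{c(\bar x)}\Big)^2\lesssim R^z\mathcal E.\tag{S13}
$$

Now let $z>1/2$. By Eq. (S12), replacing $c(y)$ with $c(\bar x)$ in Eq. (8) costs $O(M_\phi\mathcal E)$, where
$$
M_\phi=\sum_m[\phi(m+r)-\phi(m)]^2(|m|+r)^{1-z}.
$$
First consider the same sum $M_G$ with $G$ in place of $\phi$. By Eq. (S2), the range $|m|\le2r$ contributes $O(r^{2z-1}r^{1-z})$. The remaining range contributes $O(r^2\sum_{m>2r}m^{z-3})$. Thus $M_G\lesssim r^z$.

Since $\phi=G*s$, Minkowski's inequality gives
$$
M_\phi^{1/2}\le M_G^{1/2}\sum_y|s(y)|(1+|y|)^{(1-z)/2}.
$$
The last sum converges because $s(y)=O(|y|^{z-1-\beta})$. Therefore
$$
\sum_x\Big(\sqrt{D(x,r)}-\sqrt{g(r)c(\bar x)}\Big)^2\lesssim r^z\mathcal E.\tag{S14}
$$

For nonnegative sequences $p,p'$ with $e=\sum(\sqrt p-\sqrt{p'})^2$, the Cauchy–Schwarz inequality gives $\sum|p-p'|\le2(e\sum p')^{1/2}+e$. Applying this to Eqs. (S13) and (S14) proves Eqs. (11) and (12). ∎

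## IV. Trial states

Let $z>1/2$. Suppose that $v$ is bounded, is supported in $|x|\lesssim L$, and has Lipschitz constant $O(1/L)$. Equation (S4) and $2\phi(x)\phi(y)\le\phi(x)^2+\phi(y)^2$ give
$$
q(\phi v)\lesssim L^{-z}\sum_{|x|\lesssim L}\phi(x)^2+L\sum_{|x|\gtrsim L}\phi(x)^2|x|^{-1-z}\lesssim L^{z-1}.\tag{S15}
$$

Fix a smooth bump $\eta$ supported in $[-1/2,1/2]$, and set
$$
F_0(x,y)=\phi(x-y)\,\eta(x/L)\,\eta(y/L).
$$
For large $L$, its squared norm is $\asymp L^{2z}$, and its unnormalized contact is $\asymp L$. By Eq. (S15), its unnormalized energy is $O(L^z)$. After normalization, and with $\ell=L$,
$$
\langle H_*\rangle\lesssim L^{-z},\qquad \mathcal E\asymp L^{-z},\qquad C\asymp L^{1-2z}.\tag{S16}
$$
For $z<1/2$, where $\phi$ is square summable, the same calculation gives $\mathcal E\asymp L^{-z}$ and $C\asymp1$. Equation (11) thus has a nonempty range of small $\delta$ there as well.

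**Example (i).** Let $\xi$ be a smooth even function that equals one on $1\le|x|\le2$ and vanishes outside $1/2\le|x|\le3$. For $2\le R\ll L$, multiply $F_0$ by $1+\mu\,\xi((x-y)/R)$, with $\mu=(R/L)^{(1-z)/2}$.

By Eq. (S15) at scale $R$, the added piece has unnormalized energy $O(L\mu^2R^{z-1})=O(L^z)$. The estimates (S16) persist, so $\delta(R)\asymp\mu$. On the other hand, for $R\le r<2R$,
$$
\frac{\sum_x\langle n_xn_{x+r}\rangle}{\phi(r)^2C}=(1+\mu)^2\,[1+O(R/L)].
$$
This saturates Eq. (11).

For Eq. (8), take one magnon in a smooth packet of width $r/2$, with $\ell=r$. Then $c=0$, $\sum_xD(x,r)=2$, and $\mathcal E\asymp r^{-z}$.

Finally, mix the state $F_0$ with a pair frozen at separation $r$, with probability $L^{-z}$. This preserves Eq. (S16) and adds $L^{-z}$ to $\sum_x\langle n_xn_{x+r}\rangle$. For $L^{1/2}\ll r\ll L$, the addition dominates $\phi(r)^2C$ even though $\delta(r)\ll1$. The average over $r$ is therefore necessary.

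**Example (iii).** Place $N/2$ copies of $F_0$ at spacing $3L$, with $L=\ell$. Then $U_\ell=0$. Hopping between copies has zero expectation value, and their mutual Ising energy is $O(NL^{-\beta})$. By Eq. (S16), for some constants $K,K'>0$,
$$
\langle H'\rangle+g_0N\ell^{-z}\le N\ell^{-z}\big[K-K'(\ell/a)^{1-z}\big].
$$
The right side is negative once $\ell/a$ exceeds a fixed constant. The ground state has no higher energy than this trial state, so it satisfies Eq. (14).

## V. Dynamical structure factor

**Sum rule.** Only the hopping fails to commute with $\rho_k$. With $D(r)=\sum_xD(x,r)$, the double commutator is exactly
$$
m_1(k)=N\epsilon_k-\sum_{r>0}t(r)(1-\cos kr)D(r).
$$
Equation (12) gives $|D(r)-Cg(r)|\lesssim(C\mathcal E)^{1/2}r^{(3z-1)/2}+\mathcal Er^z$. The terms with $r\le\ell$ therefore produce an error
$$
O\big((C\mathcal E)^{1/2}k^{(1-z)/2}+\mathcal E\ln(2k\ell)\big).
$$

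For $r>\ell$, use $D(r)\le4N$ and $g(r)\lesssim r^{2z-1}$. These terms contribute $O(N\ell^{-z}+C\ell^{z-1})$. Here $N\ell^{-z}\le\mathcal E$ by Eq. (5). Equation (S14) at $r=\ell$ gives $C\ell^{2z-1}\lesssim N+\ell^z\mathcal E$, so $C\ell^{z-1}\lesssim\mathcal E$ as well. This proves Eq. (15). The small-$k$ form of $\sigma$ follows from Eqs. (13) and (S3).

**Edge of the line shape.** Let $E(p)=|p|^z+|1+p|^z$. The three diagrams of Ref. [7] sum to
$$
\Phi(y)=\int\frac{dp}{2\pi}\Big[\frac1{4|p|^{2z}}+\frac1{4|p|^z|1+p|^z}\Big]\delta_{\rm D}\big(y-E(p)\big)-\frac1\pi\,\mathrm{Im}\big[\tau(y)I(y)^2\big].
$$
Here $\delta_{\rm D}$ is the Dirac delta, $y_+=y+i0^+$, and
$$
I(y)=\int\frac{dp}{2\pi}\frac{1}{2|p|^z[y_+-E(p)]},\qquad
\tau(y)^{-1}=\frac12\int\frac{dp}{2\pi}\Big[\frac1{E(p)-y_+}-\frac1{2|p|^z}\Big].
$$

Subadditivity of $|p|^z$ gives $0\le E(p)-1\le2|p|^z$. The minimum $E=1$ occurs at $p=0$ and $p=-1$. Near $p=0$ we have $E(p)-1\simeq|p|^z$, and the behavior near $p=-1$ follows by symmetry.

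Set $\varepsilon=y-1\to0^+$. The first term of $\Phi$ gives $\varepsilon^{1/z-3}/(4\pi z)$ to leading order, from the two roots near $p=0$. The second term is $O(\varepsilon^{1/z-2})$.

For the last term, rescaling $p\to\varepsilon^{1/z}p$ gives $I=O(\varepsilon^{1/z-2})$ and $\tau(y)^{-1}-\tau(1)^{-1}=O(\varepsilon^{1/z-1})$. The bound $E-1\le2|p|^z$ shows that $\tau(1)^{-1}>0$. The last term is therefore $O(\varepsilon^{2/z-4})$, which is subleading because $z<1$. This gives Eq. (16).
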